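# On the vanishing of the top Chern form of Kähler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the vanishing of the top Chern class of a compact Kähler manifold does not imply the existence of a Kähler metric with vanishing top Chern form, even when the Kähler class may be chosen freely. The blow-up of $\mathbb P^3$ along a smooth plane quartic is a counterexample, and it yields rational counterexamples in every dimension $n\ge3$. In dimension at least four, every ruled projective manifold is birational to a counterexample. It is also birational to a manifold with a positive volume form that represents the top Chern class but is not the Chern form of any Kähler metric.

## 1 Introduction

This article concerns the analogue of the Calabi conjecture for the top Chern class. The model is the following theorem.

**Theorem 1.1.** [Y1] *On a compact Kähler manifold $M$, every closed real $(1,1)$-form representing $c_1(M)$ is the first Chern form of a Kähler metric in each Kähler class. In particular, if $c_1(M)=0$ then $c_1(\omega)\equiv0$ for some Kähler form $\omega$.*

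Yau has drawn attention to how little is known about the higher Chern forms [Y2] (see also [P]). The top form is the natural one to consider next, since prescribing it is again a single equation for a single Kähler potential. Let $n=\dim_{\mathbb C}M$. The counterpart of the last assertion of Theorem 1.1 is the following.

**Question.** *If $c_n(M)=0$, does $M$ admit a Kähler form $\omega$ with $c_n(\omega)\equiv0$?*

Equivalently, if the Euler characteristic vanishes, can the Gauss–Bonnet integrand of a Kähler metric be made to vanish identically? The equation is fully nonlinear, of fourth order, and in general not elliptic.

Earlier work has concentrated on the related problem of making $c_n(\omega)$ harmonic. Bando [B] attached to each Kähler class a character of the Lie algebra of holomorphic vector fields that obstructs this, and Futaki [F1, F2] expressed such characters through equivariant characteristic forms. Pingali [P] and Sompurkar [S] constructed "higher extremal" metrics on a minimal ruled surface, and Sompurkar used Bando's character to exclude harmonic top Chern forms there. That surface has $c_2\ne0$.

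Bando's character depends on the Kähler class, while the Question leaves the class free. Our first result answers the Question negatively in all dimensions $n\geq 3$.

**Theorem 1.2.** *Let $M_0$ be the blow-up of $\mathbb P^3$ along a smooth plane quartic curve. Let $N$ be a connected compact Kähler manifold, possibly a point, with $\chi(N)\neq0$. Then the top Chern class of $M_0\times N$ vanishes, but the top Chern form of every Kähler metric on $M_0\times N$ changes sign.*

Taking $N=\mathbb P^{n-3}$ gives a rational, hence simply connected, example in each dimension $n\ge3$. No symmetry or product structure is assumed of the metric.

The second result shows that such examples are common, and that positivity of the prescribed form does not restore solvability.

**Theorem 1.3.** *Let $Y$ be a projective manifold of dimension $n-1\ge3$. There are projective manifolds $M'$ and $M''$, both birational to $Y\times\mathbb P^1$, with the following properties.*

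*(i) $c_n(M')=0$, and the top Chern form of every Kähler metric on $M'$ changes sign.*

*(ii) $c_n(M'')$ is represented by a positive volume form that is not the top Chern form of any Kähler metric. Moreover, no Kähler metric on $M''$ has harmonic top Chern form.*

The proofs use Bando's character for the generator of a $\mathbb C^*$-action. It equals the sum of the critical values of the moment map, weighted by the Euler characteristics of the fixed components (Proposition 3.1). Differences of critical values are areas of rational curves. We choose the manifolds so that the weighted sum is, up to sign, a positive combination of such areas, and so has one sign on the entire Kähler cone. On $M_0$ it is the area of a line in the plane of the quartic.

The character and its localization come from [B, F1, AB, BV]. What is new here is their evaluation on these manifolds. Our argument does not settle the Question for surfaces, where it only excludes certain Kähler classes (Remark 4.3).

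Section 2 gives a direct proof of the invariance of the character, using an algebraic identity that is verified in the Appendix. Section 3 derives the fixed point formula and the resulting obstruction. Theorems 1.2 and 1.3 are proved in Section 4.

**Setup and notation.** Throughout, $M$ is a connected compact Kähler manifold of dimension $n$, and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. We write a Kähler form and an arbitrary complex $(1,1)$-form as
$$
\omega=\tfrac{\sqrt{-1}}{2\pi}g_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad
\alpha=\tfrac{\sqrt{-1}}{2\pi}\alpha_{j\bar k}\,dz^j\wedge d\bar z^k .
$$
The endomorphism $\alpha^\sharp$ of $T^{1,0}M$ is defined by $(\alpha^\sharp)^i_j=g^{i\bar k}\alpha_{j\bar k}$, so that $\omega^\sharp=I$.

Let $\Gamma^i_j=\Gamma^i_{jk}dz^k$ be the connection matrix of $\omega$, and let $D=D'+\bar\partial$ be the exterior covariant derivative. Put $\Theta=\bar\partial\Gamma$ and $R=\frac{\sqrt{-1}}{2\pi}\Theta$. The Chern forms are given by $\det(I+R)=\sum_kc_k(\omega)$. Thus $c_n(\omega)=\det R$, and a real form of top degree represents $c_n(M)$ exactly when its integral is $\chi(M)$.

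## 2 The character attached to the top Chern form

For an endomorphism $A$ of $T^{1,0}M$, define the $(n-1,n-1)$-form
$$
P(A)=\frac{d}{ds}\Big|_{s=0}\det(R+sA).
$$
This is linear in $A$, and we extend it to endomorphism-valued forms by $P(\gamma\otimes A)=\gamma\wedge P(A)$. Note that $P(I)=c_{n-1}(\omega)$. The Bianchi identity $DR=0$ gives
$$
\partial P(A)=P(D'A),\qquad \bar\partial P(A)=P(\bar\partial A).\tag{1}
$$
The Kähler condition gives the following symmetry (compare [B, F1]).

**Lemma 2.1.** *For all $(1,1)$-forms $\alpha$ and $\beta$,*
$$
\beta\wedge P(\alpha^\sharp)=\alpha\wedge P(\beta^\sharp).
$$

The proof is in the Appendix.

Let $X$ be a holomorphic vector field of type $(1,0)$ that vanishes somewhere. For each holomorphic $1$-form $\gamma$, the function $\gamma(X)$ is constant and hence zero. So the $\bar\partial$-closed form $\iota_X\omega$ is orthogonal to the harmonic $(0,1)$-forms. Therefore there is a complex-valued function $\theta$, unique up to a constant, with
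$$
\iota_X\omega=\tfrac{\sqrt{-1}}{2\pi}\bar\partial\theta .\tag{2}
$$
We call $\theta$ a potential of $X$ with respect to $\omega$. Then $\theta+X\psi$ is a potential with respect to $\omega+dd^c\psi$.

Equation (2) says that $X^i=g^{i\bar k}\theta_{\bar k}$. We also have $\nabla_jX^i=\partial_jX^i+\Gamma^i_{jk}X^k$. These two formulas give
$$
\nabla X=(dd^c\theta)^\sharp,\qquad
\bar\partial\nabla X=-\iota_X\Theta=2\pi\sqrt{-1}\,\iota_XR.\tag{3}
$$

The next statement is Bando's invariance theorem in top degree. We include a proof.

**Proposition 2.2.** [B] *The integrals*
$$
\int_M(\theta+X\psi)\,c_n(\omega+dd^c\psi)\qquad\text{and}\qquad\int_M(\theta+X\psi)\,(\omega+dd^c\psi)^n
$$
*are independent of the real function $\psi$, as long as $\omega+dd^c\psi>0$.*

*Proof.* The admissible $\psi$ form a convex set. It is therefore enough to show that, for an arbitrary Kähler form $\omega$, the derivatives along $\omega+t\,dd^c\psi$ vanish at $t=0$.

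Put $A=(dd^c\psi)^\sharp$. Then $\dot\Gamma=D'A$ and $\dot\Theta=\bar\partial D'A$, so (1) gives
$$
\dot c_n=P(\dot R)=\tfrac{\sqrt{-1}}{2\pi}\bar\partial\partial P(A)=-dd^cP(A).
$$
Integration by parts, Lemma 2.1 and (3) yield
$$
\int_M\theta\,\dot c_n=-\int_Mdd^c\theta\wedge P(A)=-\int_Mdd^c\psi\wedge P(\nabla X).\tag{4}
$$
By (1) and (3), $\bar\partial P(\nabla X)=2\pi\sqrt{-1}\,\iota_Xc_n(\omega)$. Hence
$$
\int_Mdd^c\psi\wedge P(\nabla X)
=-\tfrac{\sqrt{-1}}{2\pi}\int_M\partial\psi\wedge\bar\partial P(\nabla X)
=\int_M\partial\psi\wedge\iota_Xc_n(\omega)
=\int_M(X\psi)\,c_n(\omega).
$$
The last equality follows by contracting $\partial\psi\wedge c_n(\omega)=0$ with $X$. Together with (4), this proves the first assertion.

The derivative of the second integral is $\int_M(X\psi+\theta\,g^{j\bar k}\psi_{j\bar k})\,\omega^n$. It vanishes on integrating by parts, because $X^j=g^{j\bar k}\theta_{\bar k}$. ∎

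## 3 A fixed point formula and an obstruction

From now on $M$ carries a nontrivial holomorphic $\mathbb C^*$-action with a fixed point. We let $X$ be the vector field induced by $t\,\partial/\partial t$. The unit circle is generated by the real field $\xi=\sqrt{-1}(X-\bar X)$. The letter $F$ ranges over the connected components of the fixed set, which are compact complex submanifolds.

Every Kähler class $\Omega$ contains a circle-invariant Kähler form $\omega_0$, obtained by averaging. If $\theta_0$ is a potential with respect to $\omega_0$, then
$$
2\pi\,\iota_\xi\omega_0=-\bar\partial\theta_0-\partial\bar\theta_0 .
$$
The left side is closed, so $\partial\bar\partial\,\mathrm{Im}\,\theta_0=0$, and we may take $\theta_0$ real. Then $2\pi\,\iota_\xi\omega_0=-d\theta_0$. The critical set of $\theta_0$ is thus the fixed set, and $\theta_0$ is constant on each $F$. We normalize it by $\min\theta_0=0$.

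For any other Kähler form $\omega=\omega_0+dd^c\psi$ in $\Omega$, we use the potential $\theta=\theta_0+X\psi$. This function need not be real, but it agrees with $\theta_0$ on the fixed set. The numbers $\theta(F)\ge0$ therefore depend only on $\Omega$. Define
$$
\mathcal B(\Omega)=\sum_F\chi(F)\,\theta(F).\tag{5}
$$

**Proposition 3.1.** *For every Kähler form $\omega\in\Omega$,*
$$
\int_M\theta\,c_n(\omega)=\mathcal B(\Omega).
$$

For $M=\mathbb P^1$ this is a form of the Kazdan–Warner identity [KW].

*Proof.* By Proposition 2.2 we may assume that $\omega$ is circle-invariant.

We use the localization theorem of Atiyah–Bott and Berline–Vergne [AB, BV]. It states that an invariant form $\gamma$, polynomial in a parameter $v$ and annihilated by $d-2\pi v\,\iota_\xi$, satisfies
$$
\int_M\gamma=\sum_F\int_F\frac{\gamma|_F}{e(N_F)}\qquad(v\ne0),
$$
where $e(N_F)$ is the equivariant Euler form of the normal bundle of $F$.

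The form $\omega-v\theta$ is equivariantly closed. So is $\det(R+v\nabla X)$, the equivariant top Chern form of $T^{1,0}M$ [BGV, §7.1]. Along $F$, the tangent bundle splits as $TF\oplus N_F$, compatibly with the connection, and $\nabla X$ vanishes on $TF$. Hence $\det(R+v\nabla X)$ restricts to $c_{\dim F}(\omega|_F)\wedge e(N_F)$.

Apply the theorem to $\gamma=(\omega-v\theta)\wedge\det(R+v\nabla X)$. The contribution of $F$ is
$$
\int_F(\omega-v\theta)\wedge c_{\dim F}(\omega|_F)=-v\,\chi(F)\,\theta(F).
$$
The component of $\gamma$ of degree $2n$ is $v\,\omega\wedge P(\nabla X)-v\,\theta\,c_n(\omega)$. By (3) and Lemma 2.1,
$$
\omega\wedge P(\nabla X)=dd^c\theta\wedge P(I)=dd^c\theta\wedge c_{n-1}(\omega).
$$
This form is exact, and the proposition follows. ∎

The numbers $\theta(F)$ are computed from areas of orbits.

**Lemma 3.2.** *Suppose that an orbit map $t\mapsto t\cdot p$ extends to a holomorphic map $f:\mathbb P^1\to M$. Then*
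$$
\int_{\mathbb P^1}f^*\omega=\theta(f(\infty))-\theta(f(0)).
$$

*Proof.* Both sides depend only on $\Omega$, so we may take $\omega$ invariant. Then $\theta\circ f=u(s)$, where $s=\log|t|^2$. On $\mathbb C^*$, equation (2) gives
$$
f^*\omega=\tfrac{\sqrt{-1}}{2\pi}\,\frac{dt}{t}\wedge\bar\partial u=\tfrac1{2\pi}\,u'(s)\,ds\wedge d\arg t .
$$
Integrating gives the claim. ∎

We can now state the obstruction. It requires the prescribed form to be invariant, but places no such requirement on the metric.

**Proposition 3.3.** *Assume that $\mathcal B(\Omega)>0$, and fix a circle-invariant Kähler form $\omega_0\in\Omega$. There is a constant $\delta>0$ such that*
$$
\sup_M\left|\frac{c_n(\omega)-\eta}{\omega_0^n}\right|\ge\delta\tag{6}
$$
*for every Kähler form $\omega\in\Omega$ and every circle-invariant $(n,n)$-form $\eta\le0$. Moreover, no $\omega\in\Omega$ satisfies $c_n(\omega)=\kappa\,\omega^n$ with a constant $\kappa\le0$.*

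*If $\mathcal B(\Omega)<0$, the same conclusions hold for $\eta\ge0$ and $\kappa\ge0$.*

*Proof.* We treat the case $\mathcal B(\Omega)>0$. The other case differs only in signs.

Let $\tilde\omega$ and $\tilde\theta$ be the averages of $\omega$ and $\theta$ over the circle. Since $X$ is invariant, $\tilde\theta$ is a potential with respect to the invariant Kähler form $\tilde\omega$. It has the same values as $\theta$ on the fixed set. Hence it is real, and its minimum is zero. As $\eta$ is invariant,
$$
\int_M\theta\,\eta=\int_M\tilde\theta\,\eta\le0 .
$$
Proposition 3.1 now gives
$$
\mathcal B(\Omega)\le\int_M\theta\,\big(c_n(\omega)-\eta\big)
\le\sup_M\left|\frac{c_n(\omega)-\eta}{\omega_0^n}\right|\int_M|\theta|\,\omega_0^n .
$$

It remains to bound the last integral independently of $\omega=\omega_0+dd^c\psi$. The function $\mathrm{tr}_{\omega_0}dd^c\psi$ is greater than $-n$ and has mean zero, so its $L^1(\omega_0^n)$-norm is at most $2n\int_M\omega_0^n$. The gradient of the Green function of $\omega_0$ is integrable, uniformly in the pole. Green's formula therefore bounds $\int_M|d\psi|_{\omega_0}\,\omega_0^n$ uniformly. Since $\theta=\theta_0+X\psi$, this proves (6).

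Finally, if $c_n(\omega)=\kappa\,\omega^n$, then Propositions 2.2 and 3.1 give $\mathcal B(\Omega)=\kappa\int_M\theta_0\,\omega_0^n$. Since $\theta_0\geq 0$, this forces $\kappa>0$. ∎

## 4 Manifolds obstructed in every Kähler class

We begin with Theorem 1.2. Let $\Pi=\{z_0=0\}\subset\mathbb P^3$, and let $Z\subset\Pi$ be a smooth quartic. Let $M_0$ be the blow-up of $\mathbb P^3$ along $Z$. Denote the exceptional divisor by $E$ and the pull-back of the hyperplane class by $H$.

The curve $Z$ has genus three, and $E$ is a $\mathbb P^1$-bundle over $Z$. Hence
$$
\chi(M_0)=\chi(\mathbb P^3)+\chi(Z)=4-4=0 .
$$

The action $t\cdot[z_0:z_1:z_2:z_3]=[tz_0:z_1:z_2:z_3]$ fixes $\Pi$ pointwise, so it lifts to $M_0$. The normal bundle of $Z$ splits as $N_{Z/\Pi}\oplus\mathcal O_Z(1)$, with weights $0$ and $1$. The fixed set in $M_0$ therefore has three components:

- the strict transform $\tilde\Pi\cong\mathbb P^2$, which meets $E$ in the section given by $N_{Z/\Pi}$;
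- the section $Z'\cong Z$ of $E$ given by $\mathcal O_Z(1)$;
- the point $o=[1:0:0:0]$.

Let $\Omega$ be any Kähler class on $M_0$. Since $H$ and $E$ span $H^2(M_0,\mathbb R)$, we may write $\Omega=aH-bE$.

A line through $o$ that misses $Z$ is the closure of a free orbit running from $\tilde\Pi$ to $o$, and has area $a$. A fibre of $E\to Z$ is the closure of a free orbit running from $\tilde\Pi$ to $Z'$, and has area $b$. In particular $a,b>0$, and Lemma 3.2 gives
$$
\theta(\tilde\Pi)=0,\qquad\theta(Z')=b,\qquad\theta(o)=a .
$$
Since $\chi(Z')=-4$, formula (5) becomes
$$
\mathcal B(\Omega)=a-4b.\tag{7}
$$
Now let $\ell$ be the strict transform of a line in $\Pi$ that is transverse to $Z$. Then $H\cdot\ell=1$ and $E\cdot\ell=4$. So $a-4b$ is the area of $\ell$, and $\mathcal B(\Omega)>0$ for every Kähler class $\Omega$.

Next consider $M_0\times N$, with the trivial action on the second factor. Its Euler characteristic is zero, and its fixed components are $\tilde\Pi\times N$, $Z'\times N$ and $\{o\}\times N$. Any Kähler class $\Omega$ on it restricts to a Kähler class $aH-bE$ on a slice $M_0\times\{\mathrm{pt}\}$. Applying Lemma 3.2 within that slice gives
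$$
\mathcal B(\Omega)=\chi(N)\,(a-4b)\ne0 .
$$
By Proposition 3.1, the top Chern form of a Kähler metric on $M_0\times N$ is never identically zero. Its integral is zero, so it takes both signs. This proves Theorem 1.2. ∎

For Theorem 1.3 we use a second family of examples.

**Lemma 4.1.** *Let $W$ be a connected compact Kähler manifold of dimension $n-1\ge1$. Let $M$ be the blow-up of $W\times\mathbb P^1$ at $m\ge1$ distinct points of $W\times\{0\}$, with the $\mathbb C^*$-action induced from $\mathbb P^1$. Then*
$$
\chi(M)=2\chi(W)+(n-1)m.\tag{8}
$$
*For each Kähler class $\Omega$ there are numbers $a, b_1,\dots,b_m$ with $0<b_i<a$ such that*
$$
\mathcal B(\Omega)=a\,\chi(W)+\sum_{i=1}^mb_i.\tag{9}
$$
*In particular, if $m\le-\chi(W)$, then $\mathcal B<0$ on the whole Kähler cone.*

*Proof.* Blowing up a point replaces it by $\mathbb P^{n-1}$, which gives (8).

The fixed set consists of the strict transform $\tilde W$ of $W\times\{0\}$, the divisor $W\times\{\infty\}$, and one point $q_i$ in each exceptional divisor $E_i$. The point $q_i$ corresponds to the direction of the $\mathbb P^1$ factor.

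Let $a$ be the area of a general fibre $\{w\}\times\mathbb P^1$, and let $b_i$ be the area of a line in $E_i$. The lines in $E_i$ through $q_i$ are closures of free orbits running from $\tilde W$ to $q_i$. By Lemma 3.2,
$$
\theta(\tilde W)=0,\qquad\theta(q_i)=b_i,\qquad\theta(W\times\{\infty\})=a,
$$
which gives (9). The strict transform of the fibre through the $i$-th centre has area $a-b_i$, so $b_i<a$. Therefore $\mathcal B(\Omega)<a\,(\chi(W)+m)$. ∎

We now prove Theorem 1.3. Put $d=n-1\ge3$.

Smooth complete intersection curves in $Y$ have arbitrarily large genus $g$, and blowing up such a curve changes the Euler characteristic by $(d-2)(2-2g)$. Blowing up a point changes it by $d-1\equiv-1\pmod d$. So we may blow up one curve of large genus and at most $d-1$ points to obtain a projective manifold $W$, birational to $Y$, with
$$
\chi(W)=-dj\qquad\text{for some integer }j\ge1 .
$$

Let $M'$ be the manifold of Lemma 4.1 with $m=2j$. Then $\chi(M')=0$ by (8). Since $2j\le dj$, we have $\mathcal B<0$ in every Kähler class. Proposition 3.1 gives (i).

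Let $M''$ be the manifold of Lemma 4.1 with $m=dj$. Then $\chi(M'')=(d-2)dj>0$, and again $\mathcal B<0$ in every Kähler class. Choose a circle-invariant positive volume form $\eta$ with total mass $\chi(M'')$. It represents $c_n(M'')$, and by Proposition 3.3 it is not the top Chern form of any Kähler metric. A harmonic top Chern form would equal $\kappa\,\omega^n$ with a constant $\kappa>0$, which the same proposition excludes. This gives (ii) and completes the proof of Theorem 1.3. ∎

We close with three remarks on the scope of these results.

**Remark 4.2.** On $M_0\times N$ and on $M'$, the equation $c_n(\omega)=0$ cannot even be solved approximately within a Kähler class. By (6), no sequence of Kähler metrics in a fixed class has top Chern forms converging uniformly to zero, measured against a fixed volume form. In particular, a whole $C^0$-neighborhood of zero among the exact top-degree forms is missed.

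**Remark 4.3.** Suppose that the Kähler class is prescribed, as it is in Theorem 1.1. Then the Question has a negative answer in dimension two as well. In Lemma 4.1, take $W$ to be a curve of genus $g\ge2$ and $m=4g-4$. Then $c_2(M)=0$ and
$$
\mathcal B(\Omega)=\sum_i\Big(b_i-\frac a2\Big).
$$
This is negative for the Kähler classes in which the exceptional curves are small. However, it vanishes when all $b_i=a/2$, so it does not exclude every class. We do not know whether every compact Kähler surface with $c_2=0$ admits some Kähler metric with $c_2(\omega)\equiv0$.

**Remark 4.4.** All of our examples carry holomorphic vector fields. The method gives no information about the Question on manifolds with discrete automorphism group.

## Appendix

Here we verify Lemma 2.1. Fix a point and choose holomorphic normal coordinates there. At this point
$$
g_{j\bar k}=\delta_{jk},\qquad(\alpha^\sharp)^i_j=\alpha_{j\bar i},\qquad
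R^i_j=\tfrac{\sqrt{-1}}{2\pi}R_{j\bar ik\bar l}\,dz^k\wedge d\bar z^l,
$$
where $R_{j\bar ik\bar l}=-\partial_k\partial_{\bar l}g_{j\bar i}$. Since $g$ has a local potential,
$$
R_{j\bar ik\bar l}=R_{k\bar lj\bar i}.\tag{10}
$$

Write $\epsilon_\sigma$ for the sign of a permutation $\sigma$ of $\{1,\dots,n\}$. For a matrix $B$ with commuting entries,
$$
\det B=\frac1{n!}\sum_{\sigma,\tau}\epsilon_\sigma\epsilon_\tau\prod_{r=1}^nB^{\tau_r}_{\sigma_r}.
$$
Differentiating at $B=R$ in the direction $\alpha^\sharp$ gives
$$
P(\alpha^\sharp)=\frac1{(n-1)!}\sum_{\sigma,\tau}\epsilon_\sigma\epsilon_\tau\,\alpha_{\sigma_1\bar\tau_1}\,R^{\tau_2}_{\sigma_2}\wedge\dots\wedge R^{\tau_n}_{\sigma_n}.
$$
For permutations $\mu$ and $\nu$ we have
$$
\bigwedge_{r=1}^n\tfrac{\sqrt{-1}}{2\pi}\,dz^{\mu_r}\wedge d\bar z^{\nu_r}=\epsilon_\mu\epsilon_\nu\,\frac{\omega^n}{n!}.
$$
Consequently
$$
\beta\wedge P(\alpha^\sharp)=\frac{\omega^n}{n!\,(n-1)!}\sum_{\sigma,\tau,\mu,\nu}\epsilon_\sigma\epsilon_\tau\epsilon_\mu\epsilon_\nu\;\alpha_{\sigma_1\bar\tau_1}\,\beta_{\mu_1\bar\nu_1}\prod_{r=2}^nR_{\sigma_r\bar\tau_r\mu_r\bar\nu_r}.
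$$
Interchanging $(\sigma,\tau)$ with $(\mu,\nu)$ and using (10) shows that this expression is symmetric in $\alpha$ and $\beta$. ∎
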